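# A short proof of optimal second-order boundary regularity for the $p$-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montoro, Muglia and Sciunzi proved that if $-\Delta_pu=f\in W^{1,1}\cap L^q$, $q>n$, with homogeneous Dirichlet or Neumann conditions, then $|\nabla u|^{\alpha-1}\nabla u\in W^{1,2}(\Omega)$ for all $\alpha>(p-1)/2$. We give a short, self-contained proof. It applies one bilinear integral identity to two vector fields that vanish near the critical set of $u$. It does not use the Cianchi–Maz'ya theorem, and it does not approximate the equation, the domain or the source.

## 1. Introduction

Let $n\ge2$ and $1<p<\infty$. Let $\Omega\subset\mathbb R^n$ be a bounded $C^2$ domain with outer unit normal $\nu$, and let $f\in L^2(\Omega)$. By a *solution* we mean a function $u\in C^1(\overline\Omega)$ satisfying

$$
\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi=\int_\Omega f\varphi \tag{1}
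$$

in one of the following senses:

- **(D)** $u=0$ on $\partial\Omega$, and (1) holds for all $\varphi\in W^{1,2}_0(\Omega)$;
- **(N)** (1) holds for all $\varphi\in W^{1,2}(\Omega)$.

By density, these are equivalent to the usual formulations with smooth test functions. We prove the following theorem.

**Theorem 1** (Montoro–Muglia–Sciunzi [10, Theorem 1.1]). *Let $\Omega$ be of class $C^3$ and let $f\in W^{1,1}(\Omega)\cap L^q(\Omega)$, $q>n$. Let $u\in C^{1,\beta}(\overline\Omega)$ be a solution of (D) or (N). Then*

$$
V_\alpha:=|\nabla u|^{\alpha-1}\nabla u\in W^{1,2}(\Omega)\qquad\text{for every }\alpha>\frac{p-1}{2}.
$$

*In particular, $u\in W^{2,2}(\Omega)$ if $p<3$.*

The hypothesis $u\in C^{1,\beta}(\overline\Omega)$ is part of the statement in [10]. It is known to hold automatically; see [9] for bounded $f$ and [1] for $f\in L^q$.

### Previous results and proofs

Interior estimates of this type go back to Damascelli and Sciunzi [4]. Cianchi and Maz'ya [3] proved the global result for $\alpha=p-1$, assuming only $f\in L^2$.

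The proof in [10] starts from the theorem of [3]. It flattens the boundary in Fermi coordinates, reflects the solution, and linearizes the reflected equation. It then estimates the resulting bulk and interface terms.

A second approach is due to Sciunzi, Spadaro and Vuono [13] for systems, and to Spadaro and Vuono [14] for scalar equations with Orlicz growth. The latter is the most direct earlier proof known to me. These authors regularize the problem and prove a localized integral inequality for smooth functions by differentiating the operator. They use an algebraic lemma for coercivity, absorb the boundary terms with a capacitary trace inequality, and pass to the limit. Their results also cover convex domains and domains with curvatures in $L^{n-1,1}$ ($L\log L$ if $n=2$). We do not treat those extensions.

Recently Kim [8] obtained sharp Besov conditions on the source, including boundary estimates, and a sharp Dini-type endpoint weight for bounded $BV$ sources.

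### What is new

The contribution of this note is a simpler proof. The idea is to pair the stress field $V_{p-1}$ with $V_\gamma$, where $\gamma=2\alpha-(p-1)$. The condition on $\alpha$ says exactly that $\gamma>0$. In that case $\operatorname{tr}(DV_{p-1}DV_\gamma)$ dominates $|DV_\alpha|^2$ pointwise. Up to a curvature term, its integral equals $-\int f\operatorname{div}V_\gamma$, which is controlled by $\|f\|_{W^{1,1}}\sup|V_\gamma|$.

After a cutoff near $\{\nabla u=0\}$, this computation is valid for $u$ itself. Hence there are no approximating problems and no linearized equation. The main estimate needs no spatial localization and no absorption, and it treats all $p>1$ and both boundary conditions at once. We quote only basic facts about Sobolev spaces: density, traces, difference quotients, the chain rule and the Gauss–Green formula.

The cutoff is easiest to handle if powers are replaced by general profiles. For $g:[0,\infty)\to\mathbb R$ with $g(0)=0$, put

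$$
F_g=g(|\nabla u|)\frac{\nabla u}{|\nabla u|},\qquad F_g=0\ \text{ where }\nabla u=0 .
$$

Let $m=\min\{1,p-1\}$. Let $\kappa$ be the maximum over $\partial\Omega$ of the sum of the absolute values of the principal curvatures. We write $(DX)_{ij}=\partial_jX_i$ and use the Frobenius norm for matrices.

**Theorem 2.** *Let $\Omega$ be of class $C^2$, let $f\in W^{1,1}(\Omega)\cap L^2(\Omega)$, and let $u\in C^1(\overline\Omega)$ be a solution of (D) or (N). Let $h$ be locally absolutely continuous on $[0,\infty)$, with $h(0)=0$ and*

$$
I(h):=\int_0^\infty h'(s)^2s^{2-p}\,ds<\infty .
$$

*Then $F_h\in W^{1,2}(\Omega)$, and*

$$
\int_\Omega|DF_h|^2\le\frac{K}{m^2}\,I(h),\qquad
K:=\int_\Omega|\nabla f|+\int_{\partial\Omega}\bigl(|f|+\kappa|\nabla u|^{p-1}\bigr). \tag{2}
$$

**Theorem 2 implies Theorem 1.** Since $q>n\ge2$, we have $f\in L^2$. Take $h(s)=\min\{s,L\}^\alpha$ with $L=\max|\nabla u|$. Then $F_h=V_\alpha$, and

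$$
I(h)=\alpha^2\int_0^Ls^{2\alpha-p}\,ds<\infty
$$

because $\alpha>(p-1)/2$. If $p<3$, we may take $\alpha=1$. ∎

Theorem 2 has weaker hypotheses than Theorem 1 and an explicit constant. It also includes logarithmic refinements at $\alpha=(p-1)/2$, for which, in view of [8], I claim no priority.

The ingredients have precedents. Lemma 3 below is Nirenberg's difference quotient argument [11]. Lemma 4 is the polarized form of the identity of Reilly [12] and Grisvard [5, Theorem 3.1.1.1]. Its one-field form and related matrix inequalities are used for nonlinear equations in [2, 3, 6, 7]. Test functions vanishing near the critical set are used in [4, 10], and a regularized form of $V_\gamma$ is the multiplier in [13, 14].

## 2. Two classical facts

We include proofs of both facts. Neither involves the degeneracy of the equation. Let $Z=\{x\in\overline\Omega:\nabla u(x)=0\}$.

**Lemma 3.** *Let $u$ be a solution. Every $x_0\in\overline\Omega\setminus Z$ has a neighbourhood $U$ such that $u\in W^{2,2}(U\cap\Omega)$. On $\partial\Omega$, the field $\nabla u$ is normal in case (D) and tangent in case (N).*

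*Proof.* Let $x_0\in\partial\Omega\setminus Z$. Choose a $C^2$ chart $x=\Phi(y)$ with $\Phi(0)=x_0$ in which $\Omega$ becomes $\{y_n>0\}$. Put $v=u\circ\Phi$, $E=(D\Phi)^{-T}$ and $J=|\det D\Phi|$. Then (1) becomes $\int\sigma\cdot\nabla\varphi=\int\tilde f\varphi$, where

$$
\sigma=A(y,\nabla v),\qquad A(y,\xi)=J|E\xi|^{p-2}E^TE\xi,\qquad \tilde f=J\,(f\circ\Phi)\in L^2 .
$$

On a small half-ball $B_{2\rho}^+$, the continuous field $\nabla v$ takes values in a closed ball $Q$ not containing $0$. On $\overline{B_{2\rho}}\times Q$, the map $A$ is $C^1$ and $D_\xi A\ge\lambda\,\mathrm{Id}$ for some $\lambda>0$.

Fix $k<n$. Let $\delta$ be a difference quotient in the variable $y_k$ with small step, let $\delta^*$ be its adjoint, and put $w=\delta v$. Since $Q$ is convex, the fundamental theorem of calculus gives

$$
\delta\sigma=M\nabla w+R\quad\text{on }B_\rho^+,\qquad M\ge\lambda\,\mathrm{Id},
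$$

where $M$, $R$ and $w$ are bounded independently of the step. Take $\eta\in C_c^\infty(B_\rho)$ with $\eta=1$ on $B_{\rho/2}$. The test function $\delta^*(\eta^2w)$ is admissible in both cases, since in case (D) it vanishes on $\{y_n=0\}$. It gives

$$
\int(M\nabla w+R)\cdot\nabla(\eta^2w)=\int\tilde f\,\delta^*(\eta^2w)\le\|\tilde f\|_2\,\|\nabla(\eta^2w)\|_2 .
$$

Hence $\lambda\|\eta\nabla w\|_2^2\le C(1+\|\eta\nabla w\|_2)$, with $C$ independent of the step. Therefore $\partial_k\nabla v$ and $\partial_k\sigma$ belong to $L^2(B^+_{\rho/2})$ for all $k<n$.

The equation now gives $\partial_n\sigma_n=-\tilde f-\sum_{k<n}\partial_k\sigma_k\in L^2$. So $\partial_1v,\dots,\partial_{n-1}v$ and $\sigma_n$ belong to $W^{1,2}(B^+_{\rho/2})$. Since $\partial A_n/\partial\xi_n\ge\lambda$, the implicit function theorem expresses $\partial_nv$ near $0$ as a $C^1$ function of these continuous functions and of $y$. Thus $v\in W^{2,2}$ on a smaller half-ball, and $u\in W^{2,2}$ near $x_0$.

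At an interior point, use the same difference quotients with $\Phi$ a translation and all $k\le n$.

In case (D), $\nabla u$ is normal because $u=0$ on $\partial\Omega$. In case (N), we may now integrate (1) by parts near any point of $\partial\Omega\setminus Z$. This gives $|\nabla u|^{p-2}\partial_\nu u=0$ there. At points of $Z$ there is nothing to prove. ∎

**Lemma 4.** *If $X,Y\in W^{1,2}(\Omega;\mathbb R^n)$ are both tangent, or both normal, on $\partial\Omega$, then*

$$
\int_\Omega\operatorname{tr}(DX\,DY)\le\int_\Omega\operatorname{div}X\,\operatorname{div}Y+\kappa\int_{\partial\Omega}|X||Y| . \tag{3}
$$

*Proof.* Write $\partial_YX=(DX)Y$. For arbitrary smooth fields, the divergence theorem gives

$$
\int_\Omega\bigl(\operatorname{tr}(DX\,DY)-\operatorname{div}X\operatorname{div}Y\bigr)=\int_{\partial\Omega}(\partial_YX-Y\operatorname{div}X)\cdot\nu .
$$

By approximation, this holds for all $X,Y\in C^1(\overline\Omega)$.

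If both fields are tangent, differentiating $X\cdot\nu=0$ along $Y$ shows that the boundary integrand is $-X\cdot\partial_Y\nu$. If both are normal and $(T_i)$ is an orthonormal basis of the tangent space, the integrand is

$$
-(Y\cdot\nu)\sum_iT_i\cdot\partial_{T_i}X=-(Y\cdot\nu)(X\cdot\nu)\sum_iT_i\cdot\partial_{T_i}\nu .
$$

In either case it is at most $\kappa|X||Y|$. This proves (3) for $C^1$ fields.

For the general case, extend $\nu$ to a field in $C^1(\overline\Omega)$. Let $\Pi=\mathrm{Id}-\nu\otimes\nu$ in the tangent case and $\Pi=\nu\otimes\nu$ in the normal case. Then $X-\Pi X\in W_0^{1,2}$. Choose $X_j\in C^\infty(\overline\Omega)$ and $W_j\in C_c^\infty(\Omega)$ converging in $W^{1,2}$ to $X$ and $X-\Pi X$, respectively. The $C^1$ fields $\Pi X_j+W_j$ satisfy the boundary condition and converge to $X$ in $W^{1,2}$. Approximate $Y$ in the same way and pass to the limit in (3). ∎

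## 3. Proof of Theorem 2

Write $t=|\nabla u|$. Off $Z$, put $e=\nabla u/t$ and $H=D^2u$. The symmetric matrix $H$ is defined almost everywhere there by Lemma 3.

Suppose that $g\in C^1[0,\infty)$ vanishes near $0$. Every point of $\overline\Omega$ has a neighbourhood in which either $F_g=0$ or $u\in W^{2,2}$. By compactness and the chain rule, $F_g\in W^{1,2}(\Omega)\cap C(\overline\Omega)$. We have $DF_g=0$ near $Z$, and off $Z$

$$
DF_g=S_gH,\qquad S_g=g'(t)\,e\otimes e+\frac{g(t)}{t}\,(\mathrm{Id}-e\otimes e). \tag{4}
$$

On $\partial\Omega$, all these fields are normal in case (D) and tangent in case (N). So Lemma 4 applies to any two of them.

**Step 1: the two fields.** Define

$$
b(s)=\int_0^sh'(\theta)^2\theta^{2-p}\,d\theta .
$$

Then $0\le b\le I(h)$, and the Cauchy–Schwarz inequality gives

$$
h(s)^2\le b(s)\,\frac{s^{p-1}}{p-1}. \tag{5}
$$

Until Step 4, assume that $h'$ is continuous with compact support in $(\varepsilon,\infty)$ for some $\varepsilon>0$. Choose $a\in C^1[0,\infty)$ that vanishes near $0$ and satisfies $a(s)=s^{p-1}$ for $s\ge\varepsilon$. Then, almost everywhere,

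$$
\operatorname{div}F_a=-f\ \text{ on }\{t>\varepsilon\},\qquad F_b,\ DF_b,\ DF_h\ \text{ vanish on }\{t\le\varepsilon\}. \tag{6}
$$

**Step 2: a pointwise inequality.** On $\{t>\varepsilon\}$ we have

$$
S_a\ge m\,t^{p-2}\,\mathrm{Id},\qquad t^{p-2}S_b\ge m\,S_h^2 .
$$

The first inequality holds because $S_a$ has eigenvalues $(p-1)t^{p-2}$ and $t^{p-2}$. For the second, compare eigenvalues. In the direction $e$ we have $t^{p-2}b'(t)=h'(t)^2$. On $e^\perp$, (5) gives $t^{p-2}\,b(t)/t\ge(p-1)\,(h(t)/t)^2$.

In particular, $HS_bH$ is positive semidefinite. The product of two positive semidefinite symmetric matrices has nonnegative trace, so

$$
\begin{aligned}
\operatorname{tr}(DF_a\,DF_b)=\operatorname{tr}(S_a\,HS_bH)&\ge m\,t^{p-2}\operatorname{tr}(HS_bH)\\
&\ge m^2\operatorname{tr}(HS_h^2H)=m^2|DF_h|^2 .
\end{aligned} \tag{7}
$$

On $\{t\le\varepsilon\}$, the first and last expressions in (7) both vanish.

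**Step 3: integration.** By (7), Lemma 4 and (6),

$$
\begin{aligned}
m^2\int_\Omega|DF_h|^2
&\le-\int_\Omega f\operatorname{div}F_b+\kappa\int_{\partial\Omega}t^{p-1}|F_b|\\
&=\int_\Omega\nabla f\cdot F_b-\int_{\partial\Omega}f\,F_b\cdot\nu+\kappa\int_{\partial\Omega}t^{p-1}|F_b|\\
&\le K\,I(h),
\end{aligned}
$$

since $|F_b|\le I(h)$. The integration by parts is valid because $f\in W^{1,1}\cap L^2$ and $F_b\in W^{1,2}(\Omega)\cap C(\overline\Omega)$. Indeed, extension and mollification approximate $F_b$ by smooth fields both uniformly and in $W^{1,2}$.

**Step 4: general $h$.** Choose $h_j'\in C_c(0,\infty)$ converging to $h'$ in $L^2(s^{2-p}ds)$, and put $h_j(s)=\int_0^sh_j'$. Then $I(h_j)\to I(h)$. By (5) applied to $h_j-h$, we have $F_{h_j}\to F_h$ uniformly on $\overline\Omega$. By Step 3, the sequence $F_{h_j}$ is bounded in $W^{1,2}(\Omega)$. Hence $F_h\in W^{1,2}(\Omega)$, and (2) follows by weak lower semicontinuity. ∎

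This completes the proof of Theorem 1.

## 4. Complements

The other results of [10] follow quickly. Part (b) below contains [10, Theorem 1.3], and part (a) is a weak-type endpoint form of [10, Proposition 6.1].

**Corollary 5.** *Let $\Omega$, $f$ and $u$ be as in Theorem 2, and suppose that $|f|\ge\tau>0$ almost everywhere.*

*(a) For all $s>0$,*

$$
\bigl|\{|\nabla u|<s\}\bigr|\le\frac{n(p-1)K}{m^2\tau^2}\,s^{p-1}.
$$

*In particular, $|\nabla u|^{-\mu}\in L^1(\Omega)$ for $0<\mu<p-1$.*

*(b) If $p\ge3$, then $u\in W^{2,r}(\Omega)$ for $1\le r<\frac{p-1}{p-2}$.*

*Proof.* (a) Take $h(\theta)=\min\{\theta,s\}^{p-1}$, so that $I(h)=(p-1)s^{p-1}$. On the open set $\{t<s\}$ we have $F_h=|\nabla u|^{p-2}\nabla u$. Hence $\tau^2\le f^2=(\operatorname{div}F_h)^2\le n|DF_h|^2$ there. Now apply (2).

(b) We may assume $r>1$, and we have $r<2$. Put $\alpha=1+(p-2)(2-r)/2>1$. The condition $r<\frac{p-1}{p-2}$ is equivalent to $\alpha>\frac{p-1}2$, so $V_\alpha\in W^{1,2}(\Omega)$ by Theorem 2.

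Off $Z$, the chain rule gives $|DV_\alpha|\ge t^{\alpha-1}|H|$, and the equation gives $\tau\le Ct^{p-2}|H|$. Therefore

$$
|H|^r\le|H|^r\bigl(C\tau^{-1}t^{p-2}|H|\bigr)^{2-r}=C't^{2\alpha-2}|H|^2\le C'|DV_\alpha|^2 ,
$$

and so $H\in L^r(\Omega\setminus Z)$.

Choose $g_j\in C^1[0,\infty)$ vanishing near $0$, with $0\le g_j'\le1$ and $g_j'=1$ on $[1/j,\infty)$. Then $F_{g_j}\to\nabla u$ uniformly, and $|DF_{g_j}|\le|H|\mathbf 1_{\Omega\setminus Z}$ by (4). Weak compactness gives $\nabla u\in W^{1,r}(\Omega)$. ∎

**Sharpness.** The exponent in Theorem 1 is optimal by [10, Remark 1.4]. A radial variant of that example shows that the integrability condition on $h$ near $0$ is also necessary. On the unit ball, let

$$
\psi(\rho)=(\rho-\rho^3)^{1/(p-1)},\qquad u(x)=-\int_{|x|}^1\psi(\rho)\,d\rho .
$$

Then $|\nabla u|^{p-2}\nabla u=(1-|x|^2)x$. So $u$ solves both (D) and (N) with $f=(n+2)|x|^2-n$.

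On $[3/4,1)$, the function $\psi$ decreases to $0$, and $|\psi'|\ge c\,\psi^{2-p}$ for some $c>0$. Suppose that $h$ is $C^1$ on $(0,\infty)$ and $F_h\in W^{1,2}$. The radial derivative of $F_h$ is then square integrable, so

$$
\infty>\int_{3/4}^1h'(\psi)^2(\psi')^2\,d\rho\ge c\int_0^{\psi(3/4)}h'(s)^2s^{2-p}\,ds .
$$
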